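\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\mres}{\mathbin{\llcorner}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cB}{\overline{B}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of existence for the\\ (free boundary) Reifenberg Plateau problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Labourie solved the Reifenberg problem for every coefficient group and every admissible energy, whether or not the part of a competitor lying on the boundary is counted. We prove both of his theorems from textbook facts. The main tool is an explicit map which rounds each coordinate separately to a randomly translated grid. It replaces the Federer--Fleming projection, and no theory of quasiminimal sets or varifolds is needed. In the free boundary problem, the boundary only has to be a local Lipschitz retract.
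\end{abstract}

\tableofcontents

\section{Definitions and main results}
\subsection{Introduction}
In Reifenberg's version of the Plateau problem \cite{Rei} (1960), a compact set spans a boundary $\Gamma$ if it kills prescribed \v{C}ech homology classes of $\Gamma$. Reifenberg finds spanning sets of least area when the coefficient group is compact. The obstacle to the direct method is that a minimizing sequence may carry long thin parts. These cost almost nothing, but they cannot simply be erased.

In \cite{A1} (1968), Almgren treats elliptic integrands by means of varifolds. In \cite{Fang} (2016), Fang removes the restriction on the group by constructing a minimizing sequence of quasiminimal sets. Further existence proofs are due to Harrison and Pugh \cite{HP} (2017), Fang and Kolasi\'nski \cite{FK} (2018) and Fang \cite{Fang2} (2020). In \cite{DGM}, \cite{DDG1}, \cite{DDG2}, De Lellis, De Philippis, De Rosa, Ghiraldin and Maggi obtain the solution as the support of a weak limit of measures. These works concern the energy of the part of a competitor which lies outside $\Gamma$.

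In \cite{La2} (2020), Labourie minimizes the energy of the whole competitor, for any coefficient group. His proof has two parts. The lower semicontinuity of the energy is imported from \cite{La1}. It comes from a limiting theorem for quasiminimizing sequences, which uses sliding deformations, Ahlfors regularity and Federer--Fleming projections in grids adapted to $\Gamma$. The spanning property of the limit is proved with another Federer--Fleming projection and an inductive construction of coverings by balls in general position. We know of no other proof of the free boundary theorem, and \cite{La1} remains the tool used for such limits in \cite{DL} (2025).

We prove both parts here, without using any result of these papers. There are three simplifications.
\begin{enumerate}
\item A set with small coordinate projections is sent into a $(d-1)$-skeleton by a single formula (Lemma \ref{lem_round}). The measure estimate is the mean of a product of independent random variables. This one lemma yields the spanning property, the lower density bound and the rectifiability of the limit, and it prepares the use of ellipticity.
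\item The grid is not adapted to $\Gamma$. Our maps may move $\Gamma$ slightly off itself, and one retraction repairs this (Lemma \ref{lem_comp}). Two of the three assumptions on $\Gamma$ in \cite{La2} become unnecessary.
\item We only prove that the limit measure dominates the energy of its support. This needs neither a uniform upper density bound nor a minimality property of the limit. The lower density bound and the rectifiability follow from the same decay estimate (Lemma \ref{lem_decay}).
\end{enumerate}

Much of the general plan is inherited. Working with weak limits is the method of \cite{DGM}, \cite{DDG1}. The sequence ``density, rectifiability, ellipticity'' and the use of the Besicovitch--Federer theorem go back to \cite{A1}; see also \cite{FK}, \cite{La1}, \cite{Fang2}. Our last step follows the pattern of \cite[Section 2, Step 4]{DDG2} and \cite[Section 25]{Da}. Restoring the boundary condition with a retraction is a standard device, used in \cite{Da}, \cite{La1}. Averaging over translations of a grid is familiar from the deformation theorems for currents and chains \cite{FF}, \cite{Wh}, and coordinatewise maps of cubes are common in topology. In Lemma \ref{lem_limit}, the idea of collapsing the remote part of a competitor comes from \cite{DDG2}, \cite{La2}, and that of controlling the $d$-simplices of a nerve comes from \cite{La2}.

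\subsection{Reifenberg competitors}
\textbf{Notation} Throughout, $1 \leq d \leq n$ are integers and $\Gamma \subset \R^n$ is closed, possibly unbounded. The symbol $H_{d-1}$ stands for \v{C}ech homology with coefficients in an arbitrary abelian group, that is, the inverse limit of the simplicial homology groups of the nerves of open coverings. We only need this definition, functoriality and homotopy invariance \cite[Chapter IX]{ES}. A subgroup $L \subset H_{d-1}(\Gamma)$ is given.

\begin{defi}[Competitor]
A compact set $E \subset \R^n$ is a \emph{(Reifenberg) competitor} if $L$ lies in the kernel of the map $H_{d-1}(\Gamma) \to H_{d-1}(E \cup \Gamma)$ induced by inclusion.
\end{defi}

The next two statements contain \cite[Theorems 3.2 and 3.3]{La2}. Their terms are defined in the next subsection, and both are cases of Theorem \ref{thm_main}.

\begin{thm*}[with the free boundary]
Let $\Gamma$ be a local Lipschitz retract in $\R^n$, for instance a Whitney subset, and let $\II$ be admissible in $\R^n$. Suppose that the infimum of $\II(E)$ over all competitors is finite and equals the infimum over the competitors contained in some compact set $C$. Then it is attained by a competitor $E \subset C$.
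\end{thm*}

\begin{thm*}[without the free boundary]
Let $\Gamma$ be any closed set and let $\II$ be admissible in $\R^n \setminus \Gamma$. Suppose that the infimum of $\II(E \setminus \Gamma)$ over all competitors is finite and equals the infimum over the competitors contained in some compact set $C$. Then it is attained by a competitor $E \subset C$.
\end{thm*}

\subsection{Boundaries and energies}
\textbf{Notation} The letter $X$ denotes an open subset of $\R^n$. Balls $B(x,r)$ are open, $\HH^d$ is normalized to agree with $\LL^d$ on $\R^d$, and $\omega_d$ is the measure of the unit $d$-disk. For $A \subset \R^n$ and $\ell > 0$, we put
\[
N_\ell(A) = \{y \mid \dist(y,A) \leq \ell\}, \qquad \chi_A = \bigl(1 - \ell^{-1}\dist(\cdot,A)\bigr)^+,
\]
with $\dist(\cdot,\emptyset) = \infty$. The value of $\ell$ in the cut-off $\chi_A$ will be clear from the context. We shall use the following \emph{cut-off rule}: if a map $e$ is $M$-Lipschitz and bounded by $M\ell$ on $N_\ell(A)$, then $\chi_A e$, extended by zero, is $2M$-Lipschitz on $\R^n$.

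\begin{defi}[Local Lipschitz retract]\label{defi_retract}
The set $\Gamma$ is a \emph{local Lipschitz retract in $X$} if every point of $\Gamma \cap X$ has an open neighborhood $U$ with a Lipschitz map $\pi\colon U \to \Gamma$ which is the identity on $\Gamma \cap U$.
\end{defi}

The Whitney subsets of \cite[Definition 1.8]{La1} are the Lipschitz neighborhood retracts which are also locally diffeomorphic to cones and locally bilipschitz equivalent to unions of dyadic faces. They therefore satisfy Definition \ref{defi_retract}. For $X = \R^n \setminus \Gamma$, the definition imposes nothing.

\begin{defi}[Admissible energy]
A Borel regular measure $\II$ on $X$ is \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(i)] $\Lambda^{-1}\HH^d \leq \II \leq \Lambda\HH^d$ for some constant $\Lambda \geq 1$.
\item[(ii)] If $V$ is a $d$-plane through $x \in X$ and $\varphi\colon V \to \R^n$ is a $C^1$ map which agrees with the inclusion to first order at $x$, then
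\[
\II(\varphi(V \cap B(x,r))) \,/\, \II(V \cap B(x,r)) \to 1 \quad \text{as } r \to 0.
\]
\item[(iii)] For every $x \in X$ there is a function $\varepsilon$, with $\varepsilon(r) \to 0$ as $r \to 0$, such that the following holds for all small $r$. Let $V$ be a $d$-plane through $x$ and let $S \subset \cB(x,r)$ be compact with $\HH^d(S) < \infty$. If no Lipschitz self-map of $\cB(x,r)$ fixes $V \cap \partial B(x,r)$ pointwise and sends $S$ into it, then
\[
\II(V \cap B(x,r)) \leq \II(S) + \varepsilon(r) r^d.
\]
\end{enumerate}
\end{defi}

This notion originates in \cite[Section 25]{Da}. In \cite{La2}, (iii) is required with the smaller quantity $\II(S \cap B(x,r))$ in place of $\II(S)$, so all the energies considered there are included.

We now list the facts from measure theory that we use, besides the Radon--Nikodym theorem and the usual compactness and semicontinuity properties of weak convergence. Rectifiable means countably $\HH^d$-rectifiable. The \emph{blow-up} of a measure $\nu$ at $x$ is the weak limit, as $r \to 0$, of the measures $A \mapsto r^{-d}\nu(x + rA)$.
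\begin{enumerate}
\item[(F1)] \emph{Densities} \cite[Theorem 2.56]{AFP}. Let $\nu$ be a Radon measure and $A$ a Borel set. If $\limsup_{r \to 0} \nu(B(x,r))/(\omega_d r^d) \geq t$ on $A$, then $\nu(A) \geq t\HH^d(A)$. Hence, if $\nu(A) = 0$, then $\nu(B(x,r)) = o(r^d)$ for $\HH^d$-a.e.\ $x \in A$.
\item[(F2)] \emph{The Besicovitch--Federer theorem} \cite[Theorems 15.6 and 18.1]{Ma}. A Borel set of finite $\HH^d$ measure is the disjoint union of a rectifiable Borel set and a Borel set whose orthogonal projection on almost every $d$-plane is null.
\item[(F3)] \emph{Tangent planes} \cite[\S 11]{Si}. Let $A$ be a rectifiable Borel set of finite measure and let $\theta \geq 0$ be $\HH^d$-integrable on $A$. Up to a null set, $A$ is covered by countably many $C^1$ submanifolds $\Sigma$ of dimension $d$. At $\HH^d$-a.e.\ $x \in A \cap \Sigma$, the blow-up of $\theta\HH^d \mres A$ is $\theta(x)\HH^d \mres T_x\Sigma$.
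\item[(F4)] \emph{Differentiation} \cite[Lemma 2.13]{Ma}. If $\nu$ and $\mu$ are Radon measures and $\liminf_{r \to 0} \mu(B(x,r))/\nu(B(x,r)) \geq 1$ for $\nu$-a.e.\ $x$, then $\nu \leq \mu$.
\end{enumerate}

\section{Operations on competitors}
In this section, $\Gamma$ is an arbitrary closed set.

\begin{lem}\label{lem_image}
Let $E$ be a competitor and let $f\colon \R^n \to \R^n$ be continuous. If $f|_\Gamma$ is homotopic to the identity among maps $\Gamma \to \Gamma$, then $f(E)$ is a competitor.
\end{lem}
\begin{proof}
The inclusion $\Gamma \to f(E) \cup \Gamma$ is homotopic to $f|_\Gamma$, which factors through the inclusion $\Gamma \to E \cup \Gamma$.
\end{proof}

Fix orthonormal coordinates. For $J \subset \{1,\dots,n\}$ with $d$ elements, let $p_J\colon \R^n \to \R^d$ be the corresponding coordinate projection, and set
\[
P(A) = \sum_J \LL^d(p_J(A)).
\]
The function $P$ is monotone and subadditive, and $P \leq \binom{n}{d}\HH^d$. If $A$ is compact, then $P(N_t(A)) \to P(A)$ as $t \to 0$. We put $c_0 = \frac12 n^{-d/2}$.

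\begin{lem}[Rounding]\label{lem_round}
Let $\ell > 0$, let $A \subset \R^n$ be compact with $P(A) < c_0\ell^d$, and let $F \subset \R^n$ satisfy $\HH^d(F) < \infty$. There is a Lipschitz map $f\colon \R^n \to \R^n$ such that
\begin{enumerate}
\item[(a)] $|f(y) - y| \leq (\ell - \dist(y,A))^+$ for all $y$;
\item[(b)] $f(A)$ lies in the $(d-1)$-skeleton of a cubical grid;
\item[(c)] $\HH^d(f(F)) \leq M\HH^d(F)$, where $M$ depends only on $n$.
\end{enumerate}
\end{lem}

By (a), for every set $A' \supset A$, the map $f$ sends $N_\ell(A')$ into itself and is the identity elsewhere.

\begin{proof}
After scaling, $\ell = \sqrt{n}$ and $P(A) < 1/2$. Choose $0 < \tau < 1$ such that $A_\tau = A + [-\tau,0]^n$ still satisfies $P(A_\tau) < 1/2$. Consider the staircase function
\[
u(t) = j + \min\{1, (t-j)/\tau\} \qquad (j \in \Z,\ j \leq t \leq j+1).
\]
It is Lipschitz, nondecreasing and integer-valued outside $\Z + [0,\tau]$. Moreover, $u(t) - t$ is $1$-periodic and bounded by $1$. For $a$ uniformly distributed in $[0,1]^n$, define
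\[
\phi_a(y) = \bigl(a_i + u(y_i - a_i)\bigr)_{1 \leq i \leq n}, \qquad f_a = \id + \chi_A(\phi_a - \id).
\]
Every $f_a$ is Lipschitz and satisfies (a), because $|\phi_a - \id| \leq \ell$.

Suppose that $y \in A$ and that $f_a(y) = \phi_a(y)$ is not in the $(d-1)$-skeleton of the grid with vertices $a + \Z^n$. Then at least $d$ of the numbers $u(y_i - a_i)$ are not integers, so $p_J(a) \in p_J(A_\tau) + \Z^d$ for some $J$. Hence (b) fails with probability at most $P(A_\tau) < 1/2$.

It remains to see that (c) holds with probability at least $1/2$. For a cube $Q = y + [0,\rho]^n$, put
\[
w_i = \rho^{-1}\bigl(u(y_i + \rho - a_i) - u(y_i - a_i)\bigr) \geq 0.
\]
These random variables are independent. Each has mean $1$, since $u(t) - t$ is periodic. For $z, z' \in Q$, we have
\begin{multline*}
f_a(z) - f_a(z') = (1 - \chi_A(z))(z - z') + \chi_A(z)\bigl(\phi_a(z) - \phi_a(z')\bigr)\\
+ \bigl(\chi_A(z) - \chi_A(z')\bigr)\bigl(\phi_a(z') - z'\bigr),
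\end{multline*}
and the $i$th coordinates of the three terms are bounded by $\rho$, $w_i\rho$ and $\rho$. Thus $f_a(Q)$ is covered by at most $b_Q(a) = \prod_i (3 + w_i)$ cubes of side $\rho$. The mean of $b_Q$ is $4^n$, whatever the value of $\tau$.

In what follows, $M$ denotes various constants depending on $n$. For each $j \geq 1$, cover $F$ by a countable family $\mathcal{Q}_j$ of such cubes, with sides $\rho_Q \leq 1/j$ and $\sum \rho_Q^d \leq M\HH^d(F) + 1/j$. Then
\[
\HH^d(f_a(F)) \leq M \liminf_{j \to \infty} \sum_{Q \in \mathcal{Q}_j} b_Q(a)\rho_Q^d.
\]
By Fatou's lemma, the right-hand side has mean at most $M\HH^d(F)$. It is at most twice its mean with probability at least $1/2$.
\end{proof}

\begin{lem}\label{lem_limit}
Let $(E_k)$ be competitors contained in a compact set $C$, and let $E$ be compact. Suppose that for every $\ell > 0$,
\[
\HH^d(\{y \in E_k \mid \dist(y, E \cup \Gamma) \geq \ell\}) \to 0.
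\]
Then $E$ is a competitor.
\end{lem}
\begin{proof}
We may assume that $F = E \cup \Gamma$ is nonempty. Fix $v \in L$ and an open covering $\alpha = (\alpha_i)$ of $F$. Represent the component of $v$ on the covering $(\alpha_i \cap \Gamma)$ by an oriented simplicial cycle $z$. We have to show that $z$ bounds in the nerve of $\alpha$.

For each $y \in \R^n$, choose a nearest point $\xi(y) \in F$, and let $\beta_i$ be the interior of $\xi^{-1}(\alpha_i)$. Since $|\xi(y) - x| \leq 2|y - x|$ for $x \in F$, we have $\beta_i \cap F = \alpha_i$. As $C$ is compact, there is $\ell > 0$ such that every ball $B(y,4\ell)$ with $y \in C$ and $\dist(y,F) < 2\ell$ lies in some $\beta_i$. In particular, the $\beta_i$ cover
\[
W = \{y \in E_k \cup \Gamma \mid \dist(y,F) < 2\ell\}.
\]

Take $k$ so large that Lemma \ref{lem_round} applies to $A = \{y \in E_k \mid \dist(y,F) \geq \ell\}$. It sends $A$ into a $(d-1)$-dimensional polyhedron and moves points by at most $\ell$. Pull back the open stars of the vertices of a fine triangulation. This gives a covering of $E_k \setminus N_\ell(F)$ by relatively open subsets $O_j$ of diameter at most $3\ell$, no $d+1$ of which have a common point.

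The sets $\beta_i \cap W$ and $O_j$ form an open covering $\gamma$ of $E_k \cup \Gamma$, which has the same trace on $\Gamma$ as $\alpha$. Since $E_k$ is a competitor, $z$ bounds a $d$-chain in the nerve of $\gamma$. Every $d$-simplex of this nerve has a vertex of the form $\beta_i \cap W$. The chain therefore lies in the subcomplex spanned by the members of $\gamma$ which meet $W$.

Each such member is contained in some $\beta_i$, by the choice of $\ell$. Send it to the corresponding $\alpha_i$, with $\beta_i \cap W$ going to $\alpha_i$. If several members contain a point $y$, their images contain $\xi(y)$. We have thus defined a simplicial map from the subcomplex to the nerve of $\alpha$. It fixes $z$, so $z$ bounds in the nerve of $\alpha$.
\end{proof}

\section{Existence of solutions}
\subsection{Direct method}

\begin{prop}[Lower semicontinuity]\label{prop_lsc}
Let $\Gamma$ be a local Lipschitz retract in $X$ and let $\II$ be admissible in $X$. Suppose that
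\[
m = \inf\{\II(F \cap X) \mid F \text{ competitor}\} < \infty.
\]
Let $(E_k)$ be competitors such that the measures $\mu_k = \II \mres (E_k \cap X)$ are finite, satisfy $\mu_k(X) \to m$ and converge weakly in $X$ to $\mu$. Then the support of $\mu$ in $X$ is rectifiable and $\II \mres \spt\mu \leq \mu$.
\end{prop}

The conclusion is local. We therefore fix an open ball $U \subset X$ which either misses $\Gamma$ or carries a map $\pi$ as in Definition \ref{defi_retract}, and we put
\[
E = U \cap \spt\mu, \qquad \eta_k = \mu_k(X) - m \to 0.
\]
In this subsection, $M$ denotes constants which depend only on $n$, $\Lambda$ and $\Lip\pi$, and which may change from line to line. The proof needs two lemmas. The first is the only place where the minimizing property is used.

\begin{lem}[Comparison]\label{lem_comp}
Let $K$ be compact and convex, and let $\ell > 0$ be such that $K' = N_\ell(K) \subset U$. Let $f\colon \R^n \to \R^n$ be continuous, with $f(K) \subset K$ and $f = \id$ outside $K$. Suppose that for every $y \in \Gamma \cap K$, the segment $[y,f(y)]$ lies in $N_\ell(\Gamma \cap U)$. Then
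\[
\mu_k(K') \leq M\HH^d(f(E_k \cap K')) + \eta_k.
\]
\end{lem}
\begin{proof}
The segments in question lie in $T = K \cap N_\ell(\Gamma \cap U)$. Put $R = \id + \chi_T(\pi - \id)$, or $R = \id$ if $T$ is empty. The Lipschitz map $\pi - \id$ vanishes on $\Gamma \cap U$, so it is bounded by $M\ell$ on $N_\ell(T)$. By the cut-off rule, $R$ is $M$-Lipschitz. It sends $T$ into $\Gamma$, and it is the identity on $\Gamma$ and outside $K'$.

The homotopy $R((1-t)y + tf(y))$ thus stays in $\Gamma$ when $y \in \Gamma$. By Lemma \ref{lem_image}, $R(f(E_k))$ is a competitor, whence
\[
m \leq \mu_k(X \setminus K') + M\HH^d(f(E_k \cap K')). \qedhere
\]
\end{proof}

\begin{lem}[Decay]\label{lem_decay}
There is $c > 0$, depending only on $n$, $\Lambda$ and $\Lip\pi$, with the following property. Suppose that $\cB(x,r) \subset U$ and that
\[
\mu(\cB(x,r)) < cr^d \quad \text{or} \quad P(E \cap \cB(x,r)) < cr^d,
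\]
where $P$ is computed in any orthonormal coordinates. Then
\[
\mu(\cB(x,r/2)) \leq 2^{-n-1}\mu(\cB(x,r)).
\]
\end{lem}
\begin{proof}
Write $B_s = B(x,s)$. Let $q$ be a large integer, chosen below, and let $\ell = r/(4q)$. On the one hand, $\limsup_k P(E_k \cap \cB_r) \leq M\mu(\cB_r)$. On the other hand, for $t > 0$ the closure of $\cB_r \setminus N_t(E \cap \cB_r)$ is a compact $\mu$-null set, so its $\mu_k$ measure tends to $0$. Letting $k \to \infty$ and then $t \to 0$, we get $\limsup_k P(E_k \cap \cB_r) \leq P(E \cap \cB_r)$. If $c$ is small in terms of $q$, either hypothesis therefore gives
\[
P(E_k \cap \cB_r) < c_0\ell^d \quad \text{for large } k.
\]

Let $s = r/2 + 2j\ell$, where $j \in \{0,\dots,q-1\}$. Apply Lemma \ref{lem_round} to $A = E_k \cap \cB_s$ and $F = E_k \cap \cB_{s+2\ell} \setminus \cB_s$. The resulting map moves points by at most $\ell$, so Lemma \ref{lem_comp} applies with $K = \cB_{s+\ell}$. As the image of $A$ is $\HH^d$-null, we obtain
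\[
\mu_k(B_{r/2+\ell}) \leq \mu_k(\cB_{s+2\ell}) \leq M\mu_k(\cB_{s+2\ell} \setminus \cB_s) + \eta_k.
\]
These $q$ annuli are disjoint and lie in $\cB_r$. Summing and letting $k \to \infty$ gives $q\mu(\cB_{r/2}) \leq M\mu(\cB_r)$. Since $M$ does not depend on $q$, we can take $q \geq 2^{n+1}M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_lsc}]
\emph{Step 1. Lower density bound.} We claim that
\begin{equation}\label{eq_density}
\mu(\cB(x,2r)) \geq cr^d \quad \text{whenever } x \in E \text{ and } \cB(x,2r) \subset U.
\end{equation}
Otherwise, Lemma \ref{lem_decay} can be iterated at every $y \in B(x,r)$, and gives
\[
\mu(\cB(y,2^{-j}r)) < 2^{-j(n+1)}cr^d \leq c(2^{-j}r)^d \quad \text{for all } j \geq 0.
\]
Since $M2^{jn}$ such balls cover $B(x,r)$, we find $\mu(B(x,r)) = 0$, contrary to $x \in \spt\mu$. This proves \eqref{eq_density}. By (F1), it follows that $\HH^d(E) < \infty$.

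\medskip
\emph{Step 2. Rectifiability.} Split $E$ as in (F2) into a rectifiable part $E'$ and a remainder $E''$. For almost every orthonormal basis we have $P(E'') = 0$; fix such a basis. By (F1), at $\HH^d$-a.e.\ $x \in E''$,
\[
P(E \cap \cB(x,r)) \leq M\HH^d(E' \cap \cB(x,r)) = o(r^d).
\]
At such a point, Lemma \ref{lem_decay} applies to all small radii. Thus $\mu(\cB(x,2^{-j})) = O(2^{-j(n+1)})$, which contradicts \eqref{eq_density}. Hence $\HH^d(E'') = 0$.

\medskip
\emph{Step 3. Reduction to an estimate at one point.} Write $\mu \mres U = \theta\HH^d \mres E + \mu_s$, where $\mu_s$ is singular with respect to $\HH^d \mres E$. By (F1) and (F3), $\HH^d$-a.e.\ $x \in E$ lies on a $C^1$ submanifold $\Sigma$, with tangent plane $V = T_x\Sigma$, such that
\begin{itemize}
\item the blow-up of $\mu$ at $x$ is $\theta(x)\HH^d \mres V$, with $\theta(x) < \infty$;
\item if $x \in \Gamma$, the blow-up of $\HH^d \mres (E \cap \Gamma)$ at $x$ is $\HH^d \mres V$;
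\item $\HH^d(E \cap B(x,r) \setminus \Sigma) = o(r^d)$.
\end{itemize}
Fix such a point and take it as the origin. Write $B_r = B(0,r)$ and $\theta = \theta(0)$, which is positive by \eqref{eq_density}. Near $0$, the manifold $\Sigma$ is a graph over $V$, so $\Sigma \cap B_r \subset \varphi(V \cap B_r)$ for small $r$, with $\varphi$ as in axiom (ii). Consequently,
\[
\II(E \cap B_r) \leq \II(V \cap B_r) + o(r^d).
\]
It now suffices to prove that
\begin{equation}\label{eq_goal}
\II(V \cap B_r) \leq \mu(B_r) + o(r^d).
\end{equation}
Indeed, \eqref{eq_density} then yields $\II(E \cap B_r) \leq (1 + o(1))\mu(B_r)$, and (F4) gives $\II \mres E \leq \mu$.

\medskip
\emph{Step 4. A test set for axiom (iii).} We fix a small $\delta > 0$, then take $r$ small enough, and then $k$ large enough. Put $\ell = \delta r$ and
\begin{gather*}
D = V \cap \cB_r, \qquad \partial D = V \cap \partial B_r, \qquad T_j = N_{j\ell}(D),\\
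G = \cB_{r-\ell} \cap N_\ell(V) \subset T_1, \qquad Z = \{y \in T_5 \mid \dist(y,V) \geq 2\ell\}.
\end{gather*}
After dilation by $1/r$, these compact sets do not depend on $r$. The interior of $T_{13}$ contains $D$, the closure of $T_{13} \setminus G$ meets $V$ in an annulus of width $14\ell$, and $Z$ misses $V$. The blow-up of $\mu$ and the convergence $\mu_k \rightharpoonup \mu$ therefore give
\begin{equation}\label{eq_three}
\begin{gathered}
\mu_k(T_{13}) \geq \tfrac12\theta\omega_d r^d, \qquad \HH^d(E_k \cap T_{13} \setminus G) \leq M\theta\delta r^d,\\
P(E_k \cap Z) < c_0\ell^d.
\end{gathered}
\end{equation}
If $0 \in \Gamma$, the blow-up of $\HH^d \mres (E \cap \Gamma)$ shows that $D \subset N_\ell(\Gamma \cap U)$ for small $r$. So, whether or not $0 \in \Gamma$,
\begin{equation}\label{eq_boundary}
T_6 \subset N_{7\ell}(\Gamma \cap U) \quad \text{or} \quad T_6 \cap \Gamma = \emptyset.
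\end{equation}

Let $f$ be given by Lemma \ref{lem_round} for $A = E_k \cap Z$ and $F = E_k \cap T_{13} \setminus G$. It sends $T_6$ into itself, and it is the identity on $G$ and outside $T_6$. With $Y = f(F)$, the compact set $\widetilde{E} = f(E_k \cap T_{13})$ satisfies
\begin{equation}\label{eq_split}
\widetilde{E} = (E_k \cap G) \cup Y, \qquad \HH^d(Y) \leq M\theta\delta r^d.
\end{equation}
Since $|f - \id| \leq \ell$, the set
\[
Y_0 = \{y \in Y \cap T_4 \mid \dist(y,V) \geq 3\ell\}
\]
is contained in $f(A)$, so it is $\HH^d$-null.

Let $\sigma$ be the nearest point projection onto $D$, and define
\[
g = \sigma + \chi_G(\id - \sigma), \qquad S = g(\widetilde{E} \cap T_4).
\]
We have $N_\ell(G) \subset T_2 \cap \cB_r$. Hence $g$ takes its values in $\cB_r$, equals $\sigma$ outside $T_2$, and is $M$-Lipschitz by the cut-off rule. It is the identity on $G$. So $S$ is a compact subset of $\cB_r$ and, by \eqref{eq_split},
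\begin{equation}\label{eq_S}
\II(S) \leq \mu_k(G) + M\theta\delta r^d.
\end{equation}

\medskip
\emph{Step 5. The test set does not retract to $\partial D$.} Suppose that a Lipschitz map $\psi\colon \cB_r \to \cB_r$ fixes $\partial D$ pointwise and sends $S$ into $\partial D$. The Lipschitz map
\[
h = \id + \chi_{T_3}(\sigma \circ \psi \circ g - \id)
\]
sends the convex set $T_4$ into itself and is the identity elsewhere. The sets $h(\widetilde{E} \cap T_3) \subset \partial D$ and $h(Y_0)$ are $\HH^d$-null. The rest of $\widetilde{E}$ is $Y_1 = Y \setminus (T_3 \cup Y_0)$.

If $y \in Y_1 \cap T_4$, then $\dist(y,V) < 3\ell < \dist(y,D)$. It follows that $g(y) = \sigma(y)$ belongs to $\partial D$, where $\psi$ and $\sigma$ are the identity. Thus $h$ coincides on $Y_1$ with $\id + \chi_{T_3}(\sigma - \id)$. This map does not involve $\psi$, and it is $M$-Lipschitz by the cut-off rule. Hence
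\[
\HH^d(h(\widetilde{E})) \leq M\HH^d(Y) \leq M\theta\delta r^d.
\]
By \eqref{eq_boundary}, Lemma \ref{lem_comp} applies to $h \circ f$, with $K = T_6$ and with $7\ell$ in place of $\ell$. Together with \eqref{eq_three}, it gives
\[
\tfrac12\theta\omega_d r^d \leq \mu_k(T_{13}) \leq M\theta\delta r^d + \eta_k.
\]
This is false when $\delta$ is small and $k$ is large, so there is no such $\psi$.

Axiom (iii) now applies to $S$. Since $G$ is a compact subset of $B_r$, letting $k \to \infty$ in \eqref{eq_S} gives
\[
\II(V \cap B_r) \leq \mu(B_r) + M\theta\delta r^d + \varepsilon(r)r^d
\]
for all small $r$. As $\delta$ is arbitrarily small, \eqref{eq_goal} follows.
\end{proof}

\subsection{Applications}
The theorem with the free boundary is the case $X = \R^n$ of the next statement. The theorem without the free boundary is the case $X = \R^n \setminus \Gamma$.

\begin{thm}\label{thm_main}
Let $X \subset \R^n$ be open, let $\Gamma$ be a local Lipschitz retract in $X$ and let $\II$ be admissible in $X$. Suppose that
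\[
m = \inf\{\II(F \cap X) \mid F \text{ competitor}\}
\]
is finite and equals the infimum over the competitors contained in a compact set $C$. Then some competitor $E_\infty \subset C$ satisfies $\II(E_\infty \cap X) = m$.
\end{thm}
\begin{proof}
Take a minimizing sequence of competitors $E_k \subset C$ of finite energy. Along a subsequence, the measures $\mu_k = \II \mres (E_k \cap X)$ converge weakly in $X$ to a measure $\mu$ with $\mu(X) \leq m$. Its support is a relatively closed subset of $C \cap X$, so
\[
E_\infty = \spt\mu \cup (C \setminus X)
\]
is a compact subset of $C$.

For $\ell > 0$, the set $\{y \in C \mid \dist(y, E_\infty \cup \Gamma) \geq \ell\}$ is a compact subset of $X \setminus \spt\mu$, so its $\mu_k$ measure tends to $0$. By axiom (i) and Lemma \ref{lem_limit}, $E_\infty$ is a competitor. Proposition \ref{prop_lsc} then gives
\[
m \leq \II(E_\infty \cap X) = \II(\spt\mu) \leq \mu(X) \leq m. \qedhere
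\]
\end{proof}

\end{document}
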